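\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\msum}{\sideset{}{^{\mu}}\sum}
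\newcommand{\dmu}{\,d\mu}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Measurable versions of the theorems of Tutte, Brouwer--Haemers, and Wilf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a measurable version of Tutte's theorem. A bounded-degree Borel pmp graph satisfying the strict measurable Tutte condition of Higgins, Spaas, and Tenenbaum has a measurable perfect matching, provided that no vertex lies in infinitely many finite connected sets with uniformly bounded boundary. The proviso cannot be dropped, which answers their question. We deduce the Brouwer--Haemers theorem for measurable matchings, with the optimal constant and without regularity. Next, we bound the measurable chromatic number by the maximum average degree plus one, so that Wilf's bound holds for exact colorings. Finally, we show that a graph generated by $n$ continuous functions can have finite continuous chromatic number of order at least $n^2/\log^2 n$.
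\end{abstract}

\maketitle

\section{Introduction}

Measurable combinatorics asks which theorems about finite graphs survive when the vertex set is a standard probability space $(X,\mu)$ and the solution has to be measurable; see \cite{KM} for a survey. For probability-measure-preserving (pmp) graphs, it is often much easier to solve a problem up to an arbitrarily small error than to solve it exactly.

Higgins, Spaas, and Tenenbaum \cite{HST} recently carried several theorems of spectral graph theory over to bounded-degree Borel pmp graphs, and their study was continued in \cite{HSTo}. Their upper bounds on the chromatic number concern approximate colorings. Their version of the Brouwer--Haemers theorem concludes with a Tutte-type condition instead of a matching. In this paper, we obtain exact solutions in both cases.

We begin with matchings. For measurable $A\sub X$, let $\odd(A)$ be the measure of a set containing one point from each finite odd component of $\G\rest(X\setminus A)$. Following \cite[Section~7]{HST}, we say that $\G$ satisfies the \emph{strict measurable Tutte condition} if there is $c<1$ such that
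\begin{equation}\label{eq:tutte}
\odd(A)\le c\,\mu(A)\qquad\text{for all measurable }A\sub X.
\end{equation}
Whether this implies the existence of a measurable perfect matching is left open in \cite{HST}. Measurable perfect matchings are known to exist in expanding graphs without odd cycles, by Lyons and Nazarov \cite{LN}, and in regular expanders whose odd sets have large enough boundary, by Cs\'oka and Lippner \cite{CL}. Bowen, Kun, and Sabok \cite{BKS} treat hyperfinite bipartite graphs. Kastner and Lyons \cite{KL} prove a version of Tutte's theorem for Baire measurable matchings.

Write $\partial S$ for the set of edges with exactly one end in $S$. Call a connected graph \emph{finitely ramified} if, for some $B$, some vertex lies in infinitely many finite connected sets $S$ with $|\partial S|\le B$. Our main result is the following.

\begin{main}[Theorem~\ref{thm:tutte}]\label{A}
Let $\G$ be a bounded-degree Borel pmp graph, almost no component of which is finitely ramified. If $\G$ satisfies the strict measurable Tutte condition, then $\G$ has a measurable perfect matching.
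\end{main}

Neither regularity nor expansion is assumed. The geometric hypothesis holds when the components are non-amenable. It also holds for the Schreier graph of any free action of a finitely generated group that is not virtually cyclic, amenable or not. Indeed, such a group has at least quadratic growth \cite{WD}, so $|\partial S|$ is at least a constant times $|S|^{1/2}$ \cite{CSC}.

Kun's regular treeings without measurable perfect matchings \cite{Kun} show that $c=1$ is not enough in Theorem~\ref{A}. The geometric hypothesis cannot be dropped either, so the question from \cite{HST} has a negative answer in full generality.

\begin{main}[Example~\ref{ex:rotation}]\label{B}
For every $c>0$, there is an ergodic regular Borel pmp graph that satisfies \eqref{eq:tutte} and has no measurable perfect matching.
\end{main}

These examples are two-ended. We do not decide the case of one-ended finitely ramified graphs.

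The proofs in \cite{LN,CL} look for augmenting paths short enough that the successive changes are summable, and expansion is what provides such paths. We instead fix an almost perfect matching and look for a much better one that uses as few new edges as possible. We do this by running Edmonds's primal-dual method \cite{Ed} measurably, with a relaxed notion of tight edge in the spirit of Gabow and Tarjan \cite{GT}. The main step is a bound on the value of every dual solution (Proposition~\ref{prop:value}).

Next, let $m_L$ and $M_L$ be the infimum and supremum of the Rayleigh quotient of the Laplacian on functions of mean zero. For ergodic regular graphs, it is shown in \cite{HST} that $2m_L\ge M_L$ implies the strict measurable Tutte condition. Theorem~\ref{A} yields the full analogue of the theorem of Brouwer and Haemers \cite{BH}.

\begin{main}[Theorem~\ref{thm:BH} and Example~\ref{ex:biregular}]\label{C}
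Let $\G$ be a bounded-degree Borel pmp graph on a nonatomic standard probability space. If $0<M_L\le 2m_L$, then $\G$ has a measurable perfect matching. The constant $2$ cannot be increased.
\end{main}

For regular graphs, this conclusion is also within reach of \cite{CL}, whose method uses regularity.

We turn to colorings. In \cite[Section~5]{HST}, the \emph{approximate} measurable chromatic number is bounded by $\lfloor M(T_\G)\rfloor+1$, where $M(T_\G)$ is the top of the spectrum of the adjacency operator. It is also bounded there by $2n+1$ when $\G$ is generated by $n$ bounded-to-one functions. The second bound has since been proved for measurable colorings by Pelayo G\'omez \cite{PG}, with a simpler proof by Bernshteyn, Hou, Shinko, and Weilacher \cite{BHSW}, and for Borel colorings by Chen \cite{Chen}. Let $\mad(\G)$ be the supremum of the average degrees of the subgraphs induced by sets of positive measure.

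\begin{main}[Theorem~\ref{thm:mad}]\label{D}
Let $\G$ be a locally finite Borel pmp graph with $\mad(\G)<\infty$. Then
\[
\chi_\mu(\G)\le\lfloor\mad(\G)\rfloor+1.
\]
In particular, if $\G$ has bounded degree, then $\chi_\mu(\G)\le\lfloor M(T_\G)\rfloor+1$.
\end{main}

This makes Wilf's bound \cite{Wilf} exact in the measurable setting, and complete graphs show that it is sharp. A pmp graph generated by $n$ functions has $\mad(\G)\le 2n$. Thus the bound of \cite{PG,BHSW} is never below $2\lceil\mad(\G)/2\rceil+1$, which exceeds ours unless $\mad(\G)$ is an even integer. Our proof is a weighted version of the random recoloring argument of \cite{BHSW}.

It remains open whether every graph generated by $n$ Borel functions that has finite Borel chromatic number is Borel $(2n+1)$-colorable \cite{KST,KM}. The best known bound is $O(n^{3/2})$, due to Wang \cite{Wang}. We do not settle this problem, but we disprove its continuous analogue.

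\begin{main}[Theorem~\ref{thm:continuous}]\label{E}
Let $k\ge2$ and $n\ge\sqrt{2k}\,\ln k$. There is a graph generated by $n$ continuous self-maps of a compact zero-dimensional Polish space that has a continuous $2k$-coloring but no continuous $k$-coloring.
\end{main}

So a finite continuous chromatic number can exceed $2n+1$ once $n\ge128$, and it can be at least $(1-o(1))\,n^2/(8\ln^2n)$. This is optimal up to the logarithmic factor, since Linial's color reduction only needs to inspect out-neighbors and gives $O(n^2)$ colors \cite{Lin,BE}. Together with Wang's bound, Theorem~\ref{E} separates the Borel and continuous problems by a power of $n$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:matchings} contains the proofs of Theorem~\ref{A} and the first assertion of Theorem~\ref{C}. Theorems~\ref{D} and~\ref{E} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, which are independent of Section~\ref{sec:matchings}. The examples are in Section~\ref{sec:examples}.

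\section{Preliminaries}\label{sec:prelim}

\subsection{Borel graphs}
A locally finite Borel graph $\G$ on $(X,\mu)$ is \emph{pmp} if every partial Borel bijection that moves points within their components preserves $\mu$. As in \cite{HST}, we discard null sets freely. In particular, measurable sets may be taken to be Borel, and matchings and colorings need only be perfect or proper on a conull set. All choices from finite sets are made using a Borel linear order.

We use the facts that a locally finite Borel graph has a Borel coloring with countably many colors, and that finitely many suffice if the degree is bounded \cite{KST}. We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

\subsection{Counting finite sets}
Let $\cF$ be a Borel family of nonempty finite sets, each contained in a component of the pmp graph $\G$. For Borel $\varphi:\cF\to\R$, put
\[
\msum_{S\in\cF}\varphi(S)=\int_X\ \sum_{S\in\cF,\ x\in S}\frac{\varphi(S)}{|S|}\dmu(x),
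\qquad \#\cF=\msum_{S\in\cF}1.
\]
By the mass transport principle (see \cite[Section~2]{HST}), double counting is valid for these sums, just as in a finite graph. For example, $\#E(\G)$ is half the average degree, and $\odd(A)$ is $\#$ of the family of finite odd components of $\G\rest(X\setminus A)$. If $\G$ has bounded degree, its adjacency and Laplacian operators satisfy
\[
\ang{T_\G1_A,1_A}=2\,\#E(\G\rest A),\qquad
\ang{L_\G f,f}=\msum_{xy\in E(\G)}|f(x)-f(y)|^2.
\]

Suppose $\G$ has bounded degree and $\cP$ is a Borel partition of $X$ into connected sets of bounded size. Then every Borel subgraph of the quotient $\G/\cP$ has bounded degree and preserves the measure $\#$ on $\cP$, whose total mass is at most $1$.

\subsection{Matchings}
The \emph{defect} $\df(M)$ of a Borel matching $M$ is the measure of the set of unmatched vertices. A finite graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Such a graph is connected and has odd order. We use two known results.

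\begin{thm}[Gallai--Edmonds; see \cite{LP}]\label{thm:GE}
In a finite graph, let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. The components of the subgraph induced by $D$ are factor-critical. Their number is $|A|$ plus the number of vertices missed by a maximum matching.
\end{thm}

\begin{thm}[Elek--Lippner \cite{EL}]\label{thm:EL}
For every $N\in\N$, every bounded-degree Borel graph has a Borel matching with no augmenting path of length at most $N$.
\end{thm}

\section{Matchings}\label{sec:matchings}

Throughout this section, $\G$ is a Borel pmp graph on $(X,\mu)$ with degrees at most $\Delta\ge1$.

\subsection{An approximate Gallai--Edmonds decomposition}

\begin{lem}\label{lem:GE}
Let $\cH$ be a bounded-degree Borel graph preserving a measure $\mu$ of total mass at most $1$, and let $\gamma>0$. There are a Borel matching $M$, a Borel set $A$, and a Borel family $\cK$ of factor-critical components of $\cH-A$, of bounded size, such that
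\[
\#\cK-\mu(A)\ge\df(M)-\gamma.
\]
\end{lem}

\begin{proof}
Let $d\ge1$ bound the degrees, and fix an integer $t_0>d/\gamma$. By Theorem~\ref{thm:EL}, there is a Borel matching $M$ with no augmenting path of length at most $2(2d+1)^{t_0}$.

For $t\le t_0$, we define pairwise disjoint finite sets $T_t(a)$, indexed by the unmatched vertices $a$. Each $T_t(a)$ consists of $a$ and the ends of some edges of $M$. Let $D_t(a)$ be the set of $v\in T_t(a)$ such that $T_t(a)\setminus\{v\}$ has a perfect matching. Start with $T_0(a)=\{a\}$. To pass from $t$ to $t+1$, consider each edge of $M$ that is disjoint from all the sets $T_t(a)$ and has an end adjacent to some $D_t(a)$. Add its two ends to one such $T_t(a)$.

Then $|T_t(a)|\le(2d+1)^t$ and $D_t(a)\sub D_{t+1}(a)$. If $uv\in M$ is added because $u$ has a neighbor in $D_t(a)$, then $v\in D_{t+1}(a)$. Hence every vertex of $T_t(a)$ lies in $D_t(a)$ or has a neighbor there. By Theorem~\ref{thm:GE}, the components of $D_t(a)$ are factor-critical, and there are $|T_t(a)\setminus D_t(a)|+1$ of them.

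No edge joins $D_t(a)$ to $D_t(a')$ for $a\ne a'$. Otherwise $T_t(a)\cup T_t(a')$ would have a perfect matching, and so would contain an augmenting path for $M$ of forbidden length.

Choose $t<t_0$ such that the vertices added in passing from $t$ to $t+1$ have measure at most $1/t_0$. Let $A=\bigcup_a(T_t(a)\setminus D_t(a))$. The family of all components of all the sets $D_t(a)$ has $\#$ equal to $\mu(A)+\df(M)$. Discard those with a neighbor outside $\bigcup_aT_t(a)$. Such a neighbor is added at the next step, so we discard a family with $\#$ at most $d/t_0<\gamma$. The remaining sets are components of $\cH-A$, and we let them form $\cK$.
\end{proof}

\subsection{Dual solutions}
Fix a Borel matching $M^*$ and a number $\eta=1/N$, where $N$ is a positive integer. Put $w(e)=0$ for $e\in M^*$, and $w(e)=1$ for all other edges. A family of sets is \emph{laminar} if any two members are nested or disjoint.

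\begin{defn}
Let $\cL$ be a Borel laminar family of finite connected sets of bounded size that contains all singletons. Let $z:\cL\to\eta\Z$ be bounded and Borel, with $z(S)>0$ whenever $|S|>1$. The \emph{load} of an edge $e$ is
\[
\ell(e)=\sum_{S\in\cL,\ e\in\partial S}z(S),
\]
and $e$ is \emph{tight} if $\ell(e)\ge w(e)-\eta$. We call $(\cL,z)$ a \emph{dual solution for $(M^*,\eta)$} if the following hold.
\begin{enumerate}
\item[(D1)] $\ell(e)\le w(e)$ for every edge $e$.
\item[(D2)] For all $v\in S\in\cL$, the set $S\setminus\{v\}$ has a perfect matching $M_{S,v}$ of tight edges such that, for every $S'\in\cL$ with $S'\sub S$, the number $|M_{S,v}\cap\partial S'|$ is $0$ if $v\in S'$ and $1$ otherwise.
\end{enumerate}
Its \emph{value} is $\val(z)=\msum_{S\in\cL}z(S)$.
\end{defn}

By (D2), all members of $\cL$ have odd size.

\begin{prop}\label{prop:primaldual}
Suppose every dual solution for $(M^*,\eta)$ has value at most $\eps$. Then there are Borel matchings $M$ of arbitrarily small defect with $\#(M\setminus M^*)\le\eps+\eta$.
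\end{prop}

\begin{proof}
We build dual solutions $(\cL_t,z_t)$, starting with the singletons and $z_0=0$. Given $(\cL_t,z_t)$, let $\cP$ be the partition of $X$ into maximal members of $\cL_t$. Let $\cH$ be the graph on $\cP$ in which two sets are adjacent if a tight edge joins them. Apply Lemma~\ref{lem:GE} to $\cH$ with $\gamma=2^{-t}$, obtaining $\overline M_t$, $A$, and $\cK$.

We first lift $\overline M_t$ to $\G$. Replace each of its edges by a tight edge of $\G$. Inside each $S\in\cP$ add $M_{S,v}$, where $v$ is the end in $S$ of the lifted edge, or any point of $S$ if $S$ is unmatched. This gives a Borel matching $M_t$ of tight edges with $\df(M_t)=\df(\overline M_t)$. For $S\in\cL_t$, the number $|M_t\cap\partial S|$ is $0$ if $S$ contains an unmatched vertex and $1$ otherwise. So, with $\pi_t(x)=\sum_{S\ni x}z_t(S)$,
\begin{equation}\label{eq:cost}
\#(M_t\setminus M^*)=\msum_{e\in M_t}w(e)\le\frac\eta2+\msum_{e\in M_t}\ell(e)
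=\frac\eta2+\val(z_t)-\int_{\{x\text{ unmatched}\}}\pi_t\dmu.
\end{equation}

Next we update the dual solution. For each $K\in\cK$, increase $z_t(\bigcup K)$ by $\eta$, first adding $\bigcup K$ to the family with value $0$ if it is new. For each $S\in A$, decrease $z_t(S)$ by $\eta$, and remove $S$ if $|S|>1$ and its value becomes $0$. Call the result $(\cL_{t+1},z_{t+1})$.

Only edges leaving some $\bigcup K$ can gain load. If such an edge is tight, its other end lies in a member of $A$, so its load is unchanged. If it is not tight, its load was at most $w(e)-2\eta$ and grows by at most $2\eta$. This proves (D1).

Edges inside a member of $\cP$, or inside a set $\bigcup K$, keep their loads. So (D2) persists for the old sets. For a new set $\bigcup K$ and a point $v$ in it, delete from $K$ the member containing $v$ and take a perfect matching of the rest. Lift it as above, using $v$ as the chosen point of the deleted member. This proves (D2).

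We have $\val(z_{t+1})-\val(z_t)\ge\eta(\df(M_t)-2^{-t})$. The values are bounded above, so $\sum_t\df(M_t)<\infty$. Hence there are arbitrarily large $t$ with $t\df(M_t)\le1/2$. Each update changes $\pi_t$ by at most $\eta$ at every point, so $|\pi_t|\le t\eta$. For these $t$, \eqref{eq:cost} gives $\#(M_t\setminus M^*)\le\eps+\eta$.
\end{proof}

\subsection{Bounding the value}

\begin{prop}\label{prop:value}
Assume that $\G$ satisfies \eqref{eq:tutte} with $0<c<1$ and that almost no component of $\G$ is finitely ramified. For every $\eps>0$ there is $\delta>0$ such that, whenever $\df(M^*)\le\delta$, every dual solution for $(M^*,\eta)$ has value at most $\eps$, for every $\eta$.
\end{prop}

\begin{proof}
Let $\df(M^*)\le\delta$, and let $(\cL,z)$ be a dual solution. We may assume $\val(z)\ge0$. Let $B$ be an integer with $B\ge B_0:=\lceil2\Delta/(1-c)\rceil$. Let $\beta(B,K)$ be the measure of the union of all finite connected sets $S$ with $|\partial S|\le B$ and $|S|>K$. By hypothesis,
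\begin{equation}\label{eq:beta}
\beta(B,K)\to0\quad\text{as }K\to\infty,\text{ for each }B.
\end{equation}

\medskip\noindent\textbf{Step 1: Blocks.}
A \emph{block} is a set $U$ that is maximal among the members of $\cL$ with $|\partial U|\le B$. Singletons satisfy this inequality, so the blocks partition $X$. Let $\cS_B$ be the family of members of $\cL$ not contained in a block. Each $S\in\cS_B$ is a union of blocks, with $|\partial S|>B$ and $z(S)>0$.

For a block $U$ and $x\in U$, put
\[
Y(U)=\sum_{S\in\cL,\ S\sub U}z(S),\qquad
y(x)=\sum_{S\in\cL,\ x\in S\sub U}z(S),\qquad
\underline y(U)=\min_Uy.
\]
Then
\begin{equation}\label{eq:split}
\val(z)=\msum_UY(U)+Z_B,\qquad\text{where }Z_B=\msum_{S\in\cS_B}z(S).
\end{equation}
For an edge $e=xx'$ joining different blocks, (D1) says that
\begin{equation}\label{eq:edge}
y(x)+y(x')+\sum_{S\in\cS_B,\ e\in\partial S}z(S)\le w(e)\le1.
\end{equation}

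By (D2), the loads of the edges of $M_{U,x}$ sum to $Y(U)-y(x)$. Tight edges have loads in $[-1,1]$, so
\begin{equation}\label{eq:osc}
|Y(U)-y(x)|\le(|U|-1)/2\qquad(x\in U).
\end{equation}
If $|U|>1$, then $U$ contains a tight edge $uv$. Members of $\cL$ containing both $u$ and $v$ have $z>0$, so
\[
-1\le\ell(uv)\le y(u)+y(v)\le2Y(U)+|U|-1.
\]
With \eqref{eq:osc}, this gives
\begin{equation}\label{eq:lower}
y\ge-|U|\text{ on }U,\qquad\text{whenever }|U|>1.
\end{equation}

Put $r(x)=y(x)^-$ if $\{x\}$ is a block or $x$ has a neighbor outside its block. Put $r(x)=0$ otherwise, and let $R_B=\int r\dmu$. In each block, $r$ is nonzero at no more than $B$ points.

\medskip\noindent\textbf{Step 2: The Tutte condition.}
Let $\theta\ge0$, and let $U$ be a block with $\underline y(U)>\theta+1$. By \eqref{eq:edge}, every neighbor of $U$ outside $U$ lies in $\{r>\theta\}$. As $U$ is connected, has odd size, and avoids this set, it is a finite odd component of $\G-\{r>\theta\}$. Therefore
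\begin{equation}\label{eq:levels}
\#\{U:\underline y(U)>\theta+1\}\le c\,\mu(\{r>\theta\}).
\end{equation}
Integrating over $\theta\ge\tau$, for any $\tau\ge0$, we get
\begin{equation}\label{eq:tails}
\msum_U(\underline y(U)-1-\tau)^+\le c\int(r-\tau)^+\dmu.
\end{equation}

\medskip\noindent\textbf{Step 3: Bounds on $R_B$ and $Z_B$.}
Summing \eqref{eq:edge} over the edges between blocks gives
\begin{equation}\label{eq:boundary}
BZ_B\le\msum_{S\in\cS_B}z(S)\,|\partial S|\le\Delta(R_B+1).
\end{equation}
Every block satisfies
\[
Y(U)\le(\underline y(U)-1)^+-\sum_{x\in U}r(x)+(B+2)|U|.
\]
For singletons this is immediate. For the other blocks it follows from \eqref{eq:osc} and the bound $\sum_{x\in U} r(x)\le B|U|$ given by \eqref{eq:lower}. We sum over the blocks and use \eqref{eq:split}, \eqref{eq:tails} with $\tau=0$, and \eqref{eq:boundary}. Since $\Delta/B\le(1-c)/2$, we obtain
\[
0\le\val(z)\le-(1-c)R_B+B+2+\tfrac{1-c}2(R_B+1).
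\]
Hence
\begin{equation}\label{eq:R}
R_B\le C_B:=\frac{2(B+3)}{1-c}.
\end{equation}
This holds for every $B\ge B_0$, and in particular for $B_0$. Since $\cS_B\sub\cS_{B_0}$, the second inequality of \eqref{eq:boundary}, applied with $B_0$, gives
\begin{equation}\label{eq:Z}
Z_B\le\frac1B\msum_{S\in\cS_{B_0}}z(S)\,|\partial S|\le\frac{\Delta(C_{B_0}+1)}B.
\end{equation}

\medskip\noindent\textbf{Step 4: Comparison with $M^*$.}
Let $\tau\ge K\ge1$, and write $\beta=\beta(B,K)$. We truncate $y$ at level about $\tau$. Let $p(U)=(\underline y(U)-1-\tau)^+$. Let $q(U)=(r(x)-\tau)^+$ if $U=\{x\}$, and $q(U)=0$ if $|U|>1$. Put
\[
Y'(U)=Y(U)-p(U)+q(U),\qquad y'(x)=y(x)-p(U)+q(U)\quad(x\in U).
\]
Then \eqref{eq:osc} and \eqref{eq:lower} also hold for $Y'$ and $y'$. Moreover, $y'\le\tau+|U|$ on $U$, and $y'=-\tau$ on $U$ if $q(U)>0$.

By \eqref{eq:lower}, a block with $|U|>1$ contains a point with $r>\tau$ only if $|U|>K$, and then $\sum_{x\in U} r(x)\le B|U|$. So \eqref{eq:tails} gives $\msum_Up(U)\le\msum_Uq(U)+B\beta$, that is,
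\begin{equation}\label{eq:trunc}
\msum_UY(U)\le\msum_UY'(U)+B\beta.
\end{equation}

Let $O(U)$ be the set of points of $U$ matched by $M^*$ to a point outside $U$, so that $|O(U)|\le B$. Call $U$ \emph{good} if $|U|\le K$, $p(U)=0$, and $M^*$ matches every point of $U$. We claim that
\begin{equation}\label{eq:good}
Y'(U)\le\sum_{x\in O(U)}y'(x)\qquad\text{if $U$ is good.}
\end{equation}
For singletons this is an equality. If $|U|>1$, then $Y'=Y$ and $y'=y$ on $U$. Each $S\in\cL$ with $S\sub U$ has odd size, so $|M^*\cap\partial S|\ge1$, with equality for singletons. Since edges of $M^*$ have load at most $0$,
\[
Y(U)\le\sum_{S\in\cL,\ S\sub U}z(S)\,|M^*\cap\partial S|
=\sum_{e\in M^*,\ e\sub U}\ell(e)+\sum_{x\in O(U)}y(x)\le\sum_{x\in O(U)}y(x).
\]
This proves \eqref{eq:good}.

For an arbitrary block, we have the cruder bound
\begin{equation}\label{eq:bad}
Y'(U)\le\sum_{x\in O(U)}y'(x)+B|U|+\tau\cdot1_{\{O(U)=\emptyset\}}.
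\end{equation}
If $O(U)\ne\emptyset$, this follows by applying \eqref{eq:osc} to one point of $O(U)$ and \eqref{eq:lower} to the others. If $O(U)=\emptyset$, it follows from \eqref{eq:osc} and $y'\le\tau+|U|$. In the latter case $U$ contains an unmatched vertex, so these blocks have $\#$ at most $\delta$. By \eqref{eq:levels}, the blocks with $p(U)>0$ have $\#$ at most $R_B/\tau$. Thus the union of the blocks that are not good has measure at most $\beta+K\delta+KR_B/\tau$.

It remains to bound $\msum_U\sum_{x\in O(U)}y'(x)$. This is the sum of $y'(x)+y'(x')$ over the edges $xx'\in M^*$ that join different blocks. If $q$ vanishes on both blocks, the term is at most $0$ by \eqref{eq:edge}. Otherwise, say $q(\{x\})>0$. Then the term is at most $|U'|$, where $U'$ is the block of $x'$. The terms of this kind with $|U'|\le K$ contribute at most $K\mu(\{r>\tau\})\le KR_B/\tau$. Those with $|U'|>K$ contribute at most $B\beta$.

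Combining these estimates with \eqref{eq:split} and \eqref{eq:R}--\eqref{eq:bad}, we arrive at
\[
\val(z)\le\frac{\Delta(C_{B_0}+1)}B+3B\,\beta(B,K)+\frac{(B+1)KC_B}\tau+(\tau+BK)\delta.
\]
Choose $B$, then $K$ using \eqref{eq:beta}, then $\tau$, and then $\delta$, so that each term is at most $\eps/4$. None of these choices depends on $M^*$, $\eta$, or $(\cL,z)$.
\end{proof}

\subsection{Tutte's theorem}

\begin{thm}\label{thm:tutte}
If $\G$ satisfies the strict measurable Tutte condition and almost no component of $\G$ is finitely ramified, then $\G$ has a measurable perfect matching.
\end{thm}

\begin{proof}
For $i\ge1$, let $\delta_i\le2^{-i}$ be given by Proposition~\ref{prop:value} for $\eps=2^{-i}$. In Lemma~\ref{lem:GE} applied to $\G$, we have $\#\cK\le\odd(A)\le\mu(A)$. So there is a Borel matching $M^{(1)}$ with $\df(M^{(1)})\le\delta_1$. Given $M^{(i)}$ with defect at most $\delta_i$, apply Proposition~\ref{prop:primaldual} with $M^*=M^{(i)}$ and $\eta=2^{-i}$. We obtain $M^{(i+1)}$ with
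\[
\df(M^{(i+1)})\le\delta_{i+1},\qquad\#(M^{(i+1)}\setminus M^{(i)})\le2^{1-i}.
\]
By the Borel--Cantelli lemma, almost every edge enters the matching only finitely often, and almost every vertex is unmatched only finitely often. The sequence therefore converges pointwise almost everywhere, and its limit is a perfect matching.
\end{proof}

\subsection{The Brouwer--Haemers theorem}

\begin{lem}\label{lem:local}
Suppose $\mu$ is nonatomic. On almost every component of $\G$, every finitely supported real function $f$ satisfies
\[
\sum_{xy\in E(\G)}(f(x)-f(y))^2\ge m_L\sum_xf(x)^2.
\]
\end{lem}

\begin{proof}
Suppose not. Counterexamples can be taken to have rational values in $[-1,1]$. So there are $\rho\in\N$, a Borel set $W$ of positive measure, and a Borel choice of such counterexamples $f_x$, for $x\in W$, with $f_x$ supported in the $\rho$-ball around $x$. After shrinking $W$, we may assume that its points are at mutual distance greater than $2\rho+1$.

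Since $\mu$ is nonatomic, there is a Borel map $\sigma:W\to\{\pm1\}$ with $\int_W\sigma(x)\sum_yf_x(y)\dmu(x)=0$. Then $F=\sum_{x\in W}\sigma(x)f_x$ has mean zero. No edge meets two of the supports, so $\ang{L_\G F,F}<m_L\ang{F,F}$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:BH}
If $\mu$ is nonatomic and $0<M_L\le2m_L$, then $\G$ has a measurable perfect matching.
\end{thm}

\begin{proof}
Write $m=m_L>0$. Lemma~\ref{lem:local} applied to $1_S$ gives $|\partial S|\ge m|S|$ for finite $S$. So almost no component is finitely ramified, and almost every vertex $x$ has a neighbor $x'$. Applied to $1_{\{x\}}+\Delta^{-1}1_{\{x'\}}$, the lemma gives $\deg(x)\ge m+1/\Delta$.

By Theorem~\ref{thm:tutte}, it remains to verify \eqref{eq:tutte}. Fix $A$, and let $O$ be the union of the finite odd components of $\G-A$. Put $a=\mu(A)$ and $o=\mu(O)$, and assume $o>0$. Let $s$ be the measure of the union of the one-point components, and let $b$ be $\#$ of the set of edges between $O$ and $A$. By the first paragraph, $b\ge mo+s/\Delta$. In particular, $a>0$.

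The function $g=a1_O-o1_A$ has mean zero, so
\[
b(a+o)^2\le\ang{L_\G g,g}\le2m\ang{g,g}=2m\,ao(a+o).
\]
Hence
\[
m+\frac s{\Delta o}\le\frac{2ma}{a+o},
\]
and in particular $o\le a$. If $s\le o/2$, then $\odd(A)\le s+(o-s)/3\le2a/3$. If $s>o/2$, the last display gives
\[
\odd(A)\le o\le\frac{2m\Delta-1}{2m\Delta+1}\,a.
\]
So \eqref{eq:tutte} holds with a constant $c<1$ independent of $A$.
\end{proof}

\section{Upper bounds on the chromatic number}\label{sec:upper}

In this section, $\G$ is a locally finite Borel graph. A \emph{fractional orientation} is a Borel function $\theta$ from ordered pairs of adjacent vertices to $[0,1]$ such that $\theta(x,y)+\theta(y,x)=1$. We write $\out_\theta(x)=\sum_{y\sim x}\theta(x,y)$. We first prove a measurable fractional form of Hakimi's orientation theorem \cite{Hak}.

\begin{lem}\label{lem:orient}
If $\G$ is pmp and $d=\mad(\G)<\infty$, then some fractional orientation satisfies $\out_\theta\le d/2$ almost everywhere.
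\end{lem}

\begin{proof}
The edge set has finite measure. The fractional orientations form a weak$^*$ compact convex subset of its $L^\infty$ space, so the functions $\out_\theta$ form a weakly compact convex subset of $L^1(X)$. Thus $\{\out_\theta+h:h\in L^1(X),\ h\ge0\}$ is closed and convex.

Suppose this set does not contain the constant $d/2$. By the Hahn--Banach theorem, there is a bounded $g\ge0$ with $\int g\out_\theta\dmu>\frac d2\int g\dmu$ for all $\theta$. Let $\theta(x,y)$ be $1$, $1/2$, or $0$ according as $g(x)$ is less than, equal to, or greater than $g(y)$. Then
\[
\int g\out_\theta\dmu=\msum_{xy\in E(\G)}\min(g(x),g(y))
=\int_0^\infty\#E(\G\rest\{g>t\})\,dt\le\frac d2\int g\dmu,
\]
a contradiction.
\end{proof}

The next result does not need $\G$ to be pmp. For $\{0,1\}$-valued $\theta$, it is due to \cite{PG,BHSW}.

\begin{prop}\label{prop:recolor}
Suppose $\G$ has a fractional orientation with $\out_\theta\le\rho<k/2$ everywhere, where $k\in\N$. Then for every Borel probability measure $\mu$, there is a Borel proper $k$-coloring of a $\mu$-conull set.
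\end{prop}

\begin{proof}
We define random proper partial colorings $c_t$, with uncolored sets $U_t$, starting from $U_0=X$. In round $t$, each $x\in U_t$ gives each color $a$ the weight
\[
\Bigl(1-\sum_{y\sim x,\ c_t(y)=a}\theta(x,y)\Bigr)^+.
\]
These weights sum to at least $k-\rho$. The vertex $x$ takes a random color, with probability proportional to its weight.

We then uncolor one end of every monochromatic edge $xy$. If $x\in U_t$ and $y\notin U_t$, we uncolor $y$. If both ends lie in $U_t$, we uncolor $y$ with probability $\theta(y,x)$, and $x$ otherwise. The result is $c_{t+1}$.

To make these choices, fix a Borel proper coloring $\kappa:X\to\N$. In each round, use one fresh uniform random variable for each class of $\kappa$ and one for each pair of classes. The process is then jointly Borel in the vertex and the random input. Moreover, the three choices attached to any edge are independent given the past.

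Condition on the past, and let $x\in U_t$ and $y\sim x$. We claim that $y$ is uncolored on account of the edge $xy$ with probability at most $\theta(y,x)/(k-\rho)$. If $y\notin U_t$, this holds because $x$ gives $c_t(y)$ weight at most $1-\theta(x,y)=\theta(y,x)$. If $y\in U_t$, it holds because the two ends take the same color with probability at most $1/(k-\rho)$.

Every $y\in U_{t+1}$ is uncolored on account of some such edge. Therefore
\[
\mathbb P(y\in U_{t+1})\le\sum_{x\sim y}\frac{\theta(y,x)}{k-\rho}\,\mathbb P(x\in U_t).
\]
By induction, $\mathbb P(y\in U_t)\le(\rho/(k-\rho))^t$ for every $y$, and this is summable in $t$. By the Borel--Cantelli lemma and Fubini's theorem, there is a value of the random input for which $\mu$-almost every vertex lies in only finitely many $U_t$. The color of such a vertex is eventually constant, and the limit coloring is proper.
\end{proof}

\begin{thm}\label{thm:mad}
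If $\G$ is pmp and $\mad(\G)<\infty$, then $\chi_\mu(\G)\le\lfloor\mad(\G)\rfloor+1$. If $\G$ also has bounded degree, then $\chi_\mu(\G)\le\lfloor M(T_\G)\rfloor+1$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:orient}, discard an invariant null set, and apply Proposition~\ref{prop:recolor} with $\rho=\mad(\G)/2$ and $k=\lfloor\mad(\G)\rfloor+1$. For the second assertion, the average degree of $\G\rest A$ equals $\ang{T_\G1_A,1_A}/\ang{1_A,1_A}$, which is at most $M(T_\G)$.
\end{proof}

\section{Lower bounds on the chromatic number}\label{sec:lower}

The graph \emph{generated} by maps $f_1,\dots,f_n$ joins each $x$ to each $f_p(x)$ distinct from $x$. Fix $k\ge2$ and $n\ge\sqrt{2k}\,\ln k$, and write $[n]=\{1,\dots,n\}$. Let $X$ be the compact space of labelings $x:[n]^{<\N}\to[2k]$ such that $x(up)\ne x(u)$ for every word $u$ and every $p\in[n]$. Define $f_p(x)(u)=x(pu)$. The root label $x(\emptyset)$ is a continuous proper $2k$-coloring of the graph generated by $f_1,\dots,f_n$.

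\begin{thm}\label{thm:continuous}
This graph has no continuous proper $k$-coloring.
\end{thm}

As in Marks's method \cite{Marks}, we build an edge with equal colors at its ends by revealing labelings level by level. The choices are guided by a potential of the Erd\H{o}s--Selfridge type \cite{ES}.

Suppose $F:X\to[k]$ is continuous. By compactness, $F(x)$ depends only on the labels of words of length at most some $T\ge1$. A \emph{position of depth $h\le T$} is the restriction of a point of $X$ to the words of length at most $h$. Its \emph{successors} are its extensions of depth $h+1$. Positions of depth $0$ are identified with labels in $[2k]$. A position $s$ of depth $T$ has a color $F(s)$. For any position $s$, let $C(s)$ be the set of colors of its extensions of depth $T$.

For positions $s,t$ of equal depth, we define a polytope $V(s,t)\sub[0,1]^{C(s)}$ by downward recursion. At depth $T$, it is $[0,1]$ if $F(s)=F(t)$, and $\{0\}$ otherwise. At smaller depths, $v\in V(s,t)$ if and only if, for every successor $s'$ of $s$,
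\[
v\rest C(s')\in\conv\bigcup_{t'}V(s',t'),
\]
where $t'$ ranges over the successors of $t$. These polytopes are downward closed in the nonnegative orthant. For $w\in\R^k_{\ge0}$ supported on $C(s)$, let
\[
H(s,t;w)=\max_{v\in V(s,t)}\ang{v,w}.
\]

\begin{lem}\label{lem:product}
If $w,\tilde w\ge0$ are supported on $C(s)$ and $C(t)$ respectively, then
\[
H(s,t;w)\,H(t,s;\tilde w)\ge\ang{w,\tilde w}.
\]
\end{lem}

\begin{proof}
At depth $T$ we have equality. At smaller depths, we use linear programming duality for an intersection of downward closed polyhedra. It gives a decomposition $w=\sum_{s'}w_{s'}$, with $w_{s'}\ge0$ supported on $C(s')$, such that
\[
H(s,t;w)=\sum_{s'}\max_{t'}H(s',t';w_{s'}).
\]
Decompose $\tilde w=\sum_{t'}\tilde w_{t'}$ in the same way for $H(t,s;\tilde w)$. By induction,
\[
H(s,t;w)\,H(t,s;\tilde w)\ge\sum_{s',t'}H(s',t';w_{s'})\,H(t',s';\tilde w_{t'})
\ge\sum_{s',t'}\ang{w_{s'},\tilde w_{t'}}=\ang{w,\tilde w}.\qedhere
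\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Let $\delta=(2k)^{-1/2}$. We claim that, for some label $i$, the constant vector $\delta$ on $C(i)$ lies in $\conv\bigcup_{j\ne i}V(i,j)$. Otherwise, separation gives for each $i$ a probability vector $w_i$ on $C(i)$ with $H(i,j;w_i)<\delta$ for all $j\ne i$. By Lemma~\ref{lem:product}, $\ang{w_i,w_j}<1/(2k)$ for $i\ne j$. Then the Cauchy--Schwarz inequality gives
\[
4k\le\Bigl\|\sum_{i=1}^{2k}w_i\Bigr\|_2^2<2k+\frac{(2k)^2}{2k}=4k,
\]
which is absurd. Fix $i$ as in the claim.

For each $h\le T$, we construct positions $s^h,t_1^h,\dots,t_n^h$ of depth $h$, each extending its predecessor, and vectors $v_p^h\in V(s^h,t_p^h)$ such that
\[
\Psi_h=\sum_{a\in C(s^h)}\ \prod_{p=1}^n\bigl(1-v_p^h(a)\bigr)<1.
\]
This expression is affine in each vector. So if one vector is a convex combination of others, it can be replaced by one of them without increasing the expression.

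Let $s^0=i$. If all $n$ vectors are the constant $\delta$, the expression is at most $k(1-\delta)^n<1$. Replacing them one at a time, we obtain labels $t_p^0\ne i$ and vectors $v_p^0\in V(i,t_p^0)$ with $\Psi_0<1$.

Given stage $h<T$, let $s^{h+1}$ be the position with root label $i$ and subtrees $t_1^h,\dots,t_n^h$. It is a successor of $s^h$. Restricting the vectors to $C(s^{h+1})$ does not increase the expression. Each restriction is a convex combination of points of the sets $V(s^{h+1},t')$, with $t'$ a successor of $t_p^h$. Replacing them one at a time gives stage $h+1$.

Since $\Psi_T<1$, some $v_p^T$ is nonzero, and so $F(s^T)=F(t_p^T)$ for this $p$. Extend $t_1^T,\dots,t_n^T$ to points $x_1,\dots,x_n\in X$. Let $x\in X$ have root label $i$ and subtrees $x_1,\dots,x_n$. Then $x$ extends $s^T$, and $f_p(x)=x_p\ne x$. As $F(x)=F(x_p)$, the coloring $F$ is not proper.
\end{proof}

\section{Examples}\label{sec:examples}

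Our first example proves Theorem~\ref{B}. It uses the parity obstruction for irrational rotations, which goes back to Laczkovich \cite{Lac}.

\begin{exmp}\label{ex:rotation}
Let $\alpha$ be irrational and $k\ge2$. On $\R/\Z$ with Lebesgue measure, join $x$ to $x+j\alpha$ for $1\le|j|\le k$. This graph is ergodic, $2k$-regular, and pmp.

Let $A$ be measurable, and order each orbit like $\Z$. If $x$ is the last point of a finite component of $\G-A$, then $x+\alpha,\dots,x+k\alpha$ all lie in $A$. Since last points are not in $A$, these $k$-element sets are disjoint for different components. Hence $\odd(A)\le\mu(A)/k$.

Suppose $M$ is a measurable perfect matching. Let $h(x)$ be the number of edges $\{x+i\alpha,x+j\alpha\}\in M$ with $i\le0<j$. The edges counted by $h(x)$ and by $h(x-\alpha)$ differ exactly in the edge of $M$ at $x$. So $(-1)^h$ changes sign under rotation by $\alpha$. It is therefore nonconstant and invariant under rotation by $2\alpha$, which contradicts the ergodicity of that rotation.
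\end{exmp}

The second example shows that the constant in Theorem~\ref{C} is optimal.

\begin{exmp}\label{ex:biregular}
Let $a\ge4$, and let $\Gamma=(\Z/a\Z)*(\Z/(a+1)\Z)$ act on the free part of the Bernoulli shift $\Omega=[0,1]^\Gamma$. Take as vertices the orbits of the two free factors, and join two orbits if they intersect. With its natural measure, this is a Borel pmp graph whose components are $(a,a+1)$-biregular trees. Its two sides have measures in the ratio $(a+1):a$, so it has no measurable perfect matching.

On the functions that are constant on each side, $L_\G$ has eigenvalues $0$ and $2a+1$. The representation of $\Gamma$ on the mean-zero functions on $\Omega$ is contained in a multiple of the regular representation. So on the functions with mean zero on each side, the norm of $T_\G$ is at most that of the adjacency operator of the tree, which is at most $2\sqrt a$. It follows that $m_L\ge a-2\sqrt a$ and $M_L=2a+1$. Thus $M_L/m_L\to2$ as $a\to\infty$.
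\end{exmp}

\end{document}
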